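\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\hm}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}

\title[Optimal growth conditions for surface area measure]{Optimal growth conditions in the Minkowski problem for convex sets with prescribed asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Minkowski problem for convex sets asymptotic to a cone is studied for infinite measures. In dimension 2, Semenov and Zhao solved it by a condition on the growth of the measure. For every cone in every dimension, the weakest sufficient condition of the same integral form is found. The cones for which the necessary condition conjectured by Semenov and Zhao holds are also determined. They include all polyhedral cones and, above dimension 2, no smooth cone.
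\end{abstract}

\maketitle

\section{Introduction}

The Minkowski problem asks which measures on the unit sphere are \emph{surface area measures} of convex sets. For convex bodies, its solution is one of the foundations of the Brunn-Minkowski theory; see \cite{Sbook}. An \emph{unbounded} convex set may have infinite surface area, and a new question appears: how fast may the measure grow near the boundary of its domain? This paper answers that question in several sharp forms for sets with a prescribed asymptotic cone.

Throughout, $C\subset\rn$, $n\geq2$, is a pointed closed convex cone with interior points, $C^\circ=\{y:\ip xy\le0\text{ for all }x\in C\}$ is its dual cone, and $\Omega=\sn\cap\Int C^\circ$. With $\delta_{\partial\Omega}$ denoting spherical distance to $\partial\Omega$, put
\[
\omega_\alpha=\{v\in\Omega:\delta_{\partial\Omega}(v)>\alpha\}.
\]
A nonempty closed convex set $K\subset C$ with $K+C=K$ is \emph{$C$-asymptotic} if $\dist(x,\partial C)\to0$ as $x\to\infty$ in $\partial K$. It is \emph{$C$-full} if $C\setminus K$ is bounded. For a Borel set $\eta\subset\Omega$, the surface area measure $S_K(\eta)$ is the $\hm^{n-1}$-measure of the set of boundary points of $K$ having an outer normal in $\eta$.

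\begin{problem}[The Minkowski problem for $C$-asymptotic sets]\label{problem}
Given a Borel measure $\mu$ on $\Omega$, find a $C$-asymptotic set $K$ with $S_K=\mu$.
\end{problem}

We call $\mu$ \emph{solvable} if such a set exists. Problem \ref{problem} is equivalent to the Dirichlet problem, with zero boundary values, for a Monge-Amp\`ere equation on a bounded convex domain in $\mathbb R^{n-1}$; see \cite[Section 3]{SZ}.

The problem goes back to Aleksandrov. Chou-Wang \cite{CW} treated smooth densities. Schneider \cite{S18,S21} proved that finite measures are solvable, and that $\alpha^{n-1}S_K(\omega_\alpha)$ is always bounded. For infinite measures, see also Schneider \cite{S24} and Zhang \cite{Z}. Semenov-Zhao \cite[Theorem 1.2]{SZ} showed that, \emph{when $n=2$}, a measure $\mu$ is solvable if and only if
\begin{equation}\label{eq planar}
\int_0^{\pi/2}\mu(\omega_\alpha)\,d\alpha<\infty.
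\end{equation}
It follows from later work of Lu-Zeriahi \cite{LZ} and L\^e \cite[Theorem 1.1(ii)]{Le} on the Dirichlet problem that \eqref{eq planar} is sufficient in every dimension. Semenov and Zhao conjectured \cite[Conjecture 5.3]{SZ} that every $C$-asymptotic set satisfies
\begin{equation}\label{eq conj}
\int_0^{\pi/2}S_K(\omega_\alpha)^{\frac1{n-1}}\,d\alpha<\infty.
\end{equation}
For a circular cone in $\mathbb R^3$, they proved that the finiteness of $\int\mu(\omega_\alpha)^p\,d\alpha$ is not sufficient if $p<2/3$ and not necessary if $p>1/2$.

We extend both halves of their planar theorem to all cones in all dimensions. The sufficient condition depends on the shape of $C$ through one function. Fix a unit vector $e\in\Int C$ with $-e\in\Omega$. For $v\in\partial\Omega$, consider the slab of $C$ between the supporting hyperplane $v^\perp$ and its translate through $e$, and let
\[
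V(v,r)=\hm^n\{x\in C:\ip{x-e}{v}\geq0,\ \ip xe\le r\}.
\]
Let $R(v,\cdot)$ be the inverse function of $V(v,\cdot)$, and define
\[
R_C(m)=\sup_{v\in\partial\Omega}R(v,m),\qquad R_C(\infty)=\infty.
\]
Thus $R_C(m)$ is the greatest length that such a slab can have if its volume is $m$. For large $m$, it is of order $m$ if $C$ is polyhedral. It is of order $m^{2/n}$ if $C$ is \emph{smooth}, by which we mean that $\partial C\setminus\{o\}$ is of class $C^2$.

\begin{theorem}\label{thm main}
Let $\mu$ be a Borel measure on $\Omega$. If
\begin{equation}\label{eq main}
\int_0^{\pi/2}R_C\big(\mu(\omega_\alpha)\big)\,d\alpha<\infty,
\end{equation}
then there is a unique $C$-asymptotic set $K$ with $S_K=\mu$.
\end{theorem}

Condition \eqref{eq planar} implies \eqref{eq main}, and the two agree when $n=2$. For a circular cone in $\mathbb R^3$, Theorem \ref{thm main} lowers the sufficient exponent from $p=1$ to the endpoint $p=2/3$. The condition is optimal for each individual cone. In what follows, a \emph{profile} is a nonincreasing function $F:(0,\pi/2]\to[0,\infty)$.

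\begin{theorem}\label{thm sharp}
\begin{enumerate}[(1)]
\item Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing. All locally finite measures $\mu$ with $\int_0^{\pi/2}\Psi(\mu(\omega_\alpha))\,d\alpha<\infty$ are solvable if and only if
\[
\liminf_{m\to\infty}\Psi(m)/R_C(m)>0.
\]
\item Let $F$ be a profile with $\int_0^{\pi/2}R(v,F(\alpha))\,d\alpha=\infty$ for some $v\in\partial\Omega$. Then some measure with $\mu(\omega_\alpha)\le F(\alpha)$ for all $\alpha$ is not solvable.
\end{enumerate}
\end{theorem}

The necessary condition depends on the \emph{facets} of $C$, that is, its $(n-1)$-dimensional faces. There are at most countably many. Let $a_1,a_2,\dots$ be the areas of their intersections with the unit ball $B^n$, and let $a_0$ be the area of the rest of $\partial C\cap B^n$.

\begin{theorem}\label{thm conj}
The conjectured estimate \eqref{eq conj} holds for all $C$-asymptotic sets $K$ if and only if
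\[
a_0=0\quad\text{and}\quad\sum_{j\geq1}a_j^{\frac1{n-1}}<\infty.
\]
More generally, let $s\geq\frac1{n-1}$. The integral
\begin{equation}\label{eq moment}
\int_0^{\pi/2}\big(\alpha^{n-1}S_K(\omega_\alpha)\big)^s\,\frac{d\alpha}\alpha
\end{equation}
is finite for all such $K$ if and only if either $s\geq1$, or $a_0=0$ and $\sum_{j\ge1} a_j^s<\infty$.
\end{theorem}

The case $s\geq1$ also follows from the real form of B\l ocki's inequality \cite{B}, as given in \cite{Le}.

For two basic classes of cones, we can decide every profile. Call $F$ \emph{safe} if each measure with $\mu(\omega_\alpha)\le F(\alpha)$ for all $\alpha$ is solvable. Call $F$ \emph{attainable} if some solvable measure has $\mu(\omega_\alpha)\geq F(\alpha)$ for all small $\alpha$.

\begin{theorem}\label{thm table}
For polyhedral cones and for smooth cones, the following conditions on a profile $F$ are necessary and sufficient.
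\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
&F\text{ is safe}&F\text{ is attainable}\\ \hline
C\text{ polyhedral}&\int_0^{\pi/2}F\,d\alpha<\infty&\int_0^{\pi/2}F^{\frac1{n-1}}\,d\alpha<\infty\\
C\text{ smooth}&\int_0^{\pi/2}F^{\frac2n}\,d\alpha<\infty&\int_0^{\pi/2}\alpha^{n-2}F\,d\alpha<\infty
\end{array}
\]
\end{theorem}

When $n=2$, all four entries reduce to \eqref{eq planar}. When $n\geq3$, no cone admits a condition of the form in Theorem \ref{thm sharp}(1) that is both necessary and sufficient (Corollary \ref{coro gap}). Theorems \ref{thm main}--\ref{thm conj} hold for arbitrary cones, but for an arbitrary cone we do not classify the safe and attainable profiles one by one.

The paper is organized as follows. Section \ref{sec prelim} fixes notation and describes $R_C$, and Section \ref{sec pde} lists the facts needed from PDE. Section \ref{sec chains} contains the main tool, an estimate for convex functions on a cone which is proved by induction on dimension using Helly's theorem. Theorems \ref{thm main} and \ref{thm sharp} are proved in Section \ref{sec exist}, and Theorems \ref{thm conj} and \ref{thm table} in Section \ref{sec growth}.

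\section{Cones and $C$-asymptotic sets}\label{sec prelim}

We write $x\le x'$ if $x'-x\in C$. The constants implicit in $\lesssim$ and $\asymp$ depend only on $C$ and $e$, and in Section \ref{sec growth} also on $s$. Consider the $(n-1)$-dimensional convex bodies
\[
Q=\{\theta\in C:\ip\theta e=1\},\qquad D=\{y\in-C^\circ:\ip ye=1\},
\]
with relative boundaries $\partial Q$ and $\partial D$. Put $v(y)=-y/|y|$. This map takes $D$ onto $\overline\Omega$ and $\partial D$ onto $\partial\Omega$. For $y\in D$, let $\Delta(y)=\min_{\theta\in Q}\ip\theta y\in[0,1]$. Then
\begin{equation}\label{eq depth}
y=\Delta(y)e+(1-\Delta(y))\xi\ \text{ for some }\xi\in\partial D,\qquad \Delta(y)\asymp\delta_{\partial\Omega}(v(y)).
\end{equation}
The second relation holds because $\sin\delta_{\partial\Omega}(v)=\min_{u\in C\cap\sn}\ip{-v}u$.

The \emph{height function} and the \emph{height} of a $C$-asymptotic set $K$ are
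\[
H_K(x)=\min\{t:x+te\in K\}=\max_{y\in D}\big(-h_K(-y)-\ip xy\big),\qquad \hgt K=H_K(o),
\]
where $h_K$ is the support function. The function $H_K$ is convex on $\rn$ and nonincreasing for the order $\le$. Its subgradients at $x$ are the vectors $-y$, $y\in D$, for which $v(y)$ is an outer normal of $K$ at $x+H_K(x)e$. Let $-y_x$ be the shortest of them. The map $x\mapsto y_x$ is Borel and constant on lines parallel to $e$, and
\begin{equation}\label{eq subgrad}
H_K(x+w)\geq H_K(x)-\ip{y_x}w\qquad(w\in\rn).
\end{equation}
Set
\[
N_K(t)=\hm^{n-1}\{x\in e^\perp:\Delta(y_x)>t\}.
\]
The boundary of $K$ is the graph of $H_K$ over $e^\perp$, and the slope of this graph is bounded in terms of $D$. By \eqref{eq depth}, there is therefore $c_0\in(0,1)$, depending only on $C$ and $e$, with
\begin{equation}\label{eq NS}
c_0\,S_K(\omega_{t/c_0})\le N_K(t)\le S_K(\omega_{c_0t})\qquad(t>0).
\end{equation}

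For $\xi\in\partial D$, the number $V(v(\xi),r)$ is the volume of
\[
T(\xi,r)=\{x\in C:\ip x\xi\le1,\ \ip xe\le r\}.
\]
Let $V_C(r)=\inf_vV(v,r)$. It is positive for $r>0$, because the constraint $\ip x\xi\le1$ is void for small $r$.

\begin{lemma}\label{lemma R}
\begin{enumerate}[(1)]
\item If $V$ is $V(v,\cdot)$ or $V_C$, then $\lambda V(r)\le V(\lambda r)\le\lambda^nV(r)$ for $\lambda\geq1$. The inverse function of $V_C$ is $R_C$. If $R$ is $R(v,\cdot)$ or $R_C$, then $R$ is subadditive and $R(\lambda m)\le\lambda R(m)$ for $\lambda\geq1$.
\item For $m\geq1$, we have $m^{2/n}\lesssim R_C(m)\lesssim m$. If $C$ is polyhedral, then $R_C(m)\asymp R(v,m)\asymp m$ for some fixed $v\in\partial\Omega$. If $C$ is smooth, then $R_C(m)\asymp R(v,m)\asymp m^{2/n}$ for some fixed $v\in\partial\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T(\xi,\lambda r)\subset\lambda T(\xi,r)$. Translation along a vector $\theta\in Q\cap\xi^\perp$ shows that the area of $\{x\in C:\ip x\xi\le1,\ \ip xe=r\}$ is nondecreasing in $r$, so $V(v,\cdot)$ is convex. This gives the two inequalities for $V$. They show that $V$ is a continuous increasing bijection of $[0,\infty)$ and that $R(m)/m$ is nonincreasing, and the rest of (1) follows.

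For (2), note that
\[
V(v(\xi),r)=\int_0^rt^{n-1}\,\hm^{n-1}\{\theta\in Q:\ip\theta\xi\le1/t\}\,dt.
\]
For large $t$, the set in this formula is a cap of $Q$ whose width is of order $1/t$. Let $r\geq1$. By (1), $V_C(r)\gtrsim r$. At a point of $Q$ farthest from $e$, the caps in the radial direction lie in caps of a ball, so $V(v,r)\lesssim r^{n/2}$ for the corresponding $v$. If $Q$ is a polytope and $\xi$ exposes a vertex, then $V(v(\xi),r)\lesssim r$. If $C$ is smooth, every point of $\partial Q$ lies on a ball of fixed radius contained in $Q$, so $V_C(r)\gtrsim r^{n/2}$.
\end{proof}

Each $x\in\Int C$ defines a norm and its unit ball,
\[
\|w\|_x=\max_{y\in D}\frac{|\ip wy|}{\ip xy},\qquad I_x=\{w:-x\le w\le x\}.
\]
These are the norms of Thompson's metric on $\Int C$, and $x+I_x$ is the Macbeath region of $C$ at $x$. The next lemma is an instance of the classical comparison between Macbeath regions and caps; cf.\ \cite{ELR}.

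\begin{lemma}\label{lemma Macbeath}
If $x\geq e/8$, then $\hm^n(I_x)\gtrsim V_C(\ip xe)$.
\end{lemma}

\begin{proof}
Among the bounded caps $\{p\in C:\ip py\le1\}$ with $\ip xy=1$, take one of least volume. By the first variation, $x$ is the centroid of its base. The centroid of an $(n-1)$-dimensional convex body divides each chord in a ratio of at most $(n-1):1$. Hence $p\le nx$ for all $p$ in the base, and so $\{p\in C:\ip py\le1/n\}\subset I_x$.

By \eqref{eq depth}, $y=ae+b\xi$ with $a,b\geq0$ and $\xi\in\partial D$. Put $r=\ip xe$. From $\ip xy=1$ we get $a\le1/r$ and $b\le8$. Therefore $\frac1{9n}T(\xi,r)\subset I_x$.
\end{proof}

\section{Tools from PDE}\label{sec pde}

The map sending $K$ to the function $y\mapsto h_K(-y)$ is a bijection from the $C$-asymptotic sets onto the continuous convex functions on $D$ that vanish on $\partial D$. It turns Minkowski sums into sums \cite[Section 3]{SZ}, and $\hgt K$ into the supremum norm. We use the following known facts.

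\begin{theorem}\label{thm known}
Let $K$ and $L$ be $C$-asymptotic.
\begin{enumerate}[(1)]
\item If $S_K\le S_L$, then $L\subset K$. In particular, $S_K$ determines $K$.
\item Every Borel measure $\mu\le S_L$ is solvable.
\item $S_{K+L}\geq S_K+S_L$.
\item Every finite Borel measure with compact support in $\Omega$ is the surface area measure of a $C$-full set.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Theorems 3.6 and 3.8]{SZ}, part (3) is \cite[Lemma 3.11]{SZ}, and part (4) is due to Schneider \cite{S18}.

\begin{lemma}\label{lemma sum}
If $K_1,K_2,\dots$ are $C$-asymptotic and $\sum_j\hgt K_j<\infty$, then $\sum_jS_{K_j}$ is solvable.
\end{lemma}

\begin{proof}
The series $\sum_{j>i}h_{K_j}(-y)$ converges uniformly on $D$, and so defines a $C$-asymptotic set $L_i$. Since $L_0=K_1+\dots+K_i+L_i$, we have $S_{L_0}\geq\sum_{j\le i}S_{K_j}$ for all $i$. Apply Theorem \ref{thm known}(2).
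\end{proof}

\section{Chains in a cone}\label{sec chains}

To prove Theorem \ref{thm main}, we will show that if the integral in \eqref{eq main} is small for $S_K$, then one can travel arbitrarily far inside $C$ while $H_K$ hardly decreases. The path must avoid the places where $H_K$ drops quickly, and its sideways corrections must not accumulate. This section constructs such paths. For the sake of an induction, we work in an arbitrary affine subspace.

Fix $H=H_K$. For each $x\in\Int C$, fix a vector $\ell_x\in C$ with $\|\ell_x\|_x=1$ and a number $\beta_x\geq0$, where $\sup_x\beta_x<\infty$. Let $X$ be a $k$-dimensional affine subspace that meets $\Int C$, let $Y$ be the parallel linear subspace, and put $X_+=X\cap\Int C$. On $X_+$ we use the measure
\[
d\nu_X(x)=\frac{d\hm^k(x)}{\hm^k(I_x\cap Y)}.
\]

\begin{defi}
A \emph{field} on $X$ assigns to each $x\in X_+$ a vector $w_x\in Y$ and numbers $q_x>0$, $p_x\geq0$, such that
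\[
\|w_x-\ell_x\|_x\le q_x,\qquad\ip{y_x}{w_x}\le p_x,\qquad\inf_xq_x>0.
\]
A \emph{majorant} of the field is a Borel function $g:X_+\to[0,\infty]$ with
\begin{equation}\label{eq majorant}
\lambda p_x\le\beta_x+\lambda^{2n}g(x)\qquad\text{for all }\lambda\geq1,\ x\in X_+.
\end{equation}
\end{defi}

A field need not be measurable. The \emph{trivial values} $(w_x,q_x,p_x)=(o,1,0)$ are allowed at any point. One may think of $w_x$ as a velocity, $q_x$ as the rate of a clock, $p_x$ as a price and $\beta_x$ as an allowance.

\begin{defi}
A \emph{chain} for a field consists of points $x_0,\dots,x_m\in X_+$, $m\geq0$, and times $t_0,\dots,t_{m-1}\geq0$. Write $w_j$ for $w_{x_j}$, and similarly for the other data. The \emph{duration} of the chain is $\sum_jt_jq_j$. Its \emph{errors} and \emph{balances} are, for $0\le i\le m$,
\[
\eta_i=x_i-x_0-\sum_{j<i}t_jw_j,\qquad b_i=H(x_i)-H(x_0)+\sum_{j<i}\big(\min\{t_j,1\}\beta_j-t_jp_j\big).
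\]
It is a \emph{$\tau$-chain} if $|\ip{\eta_i}y|\le\tau M_i(y)$ for all $i$ and all $y\in D$, where $M_i(y)=\max_{j\le i}\ip{x_j}y$.
\end{defi}

When one chain is followed by another, the durations, errors and balances add. In particular, a $\tau$-chain followed by a $\tau'$-chain is a $(\tau+\tau')$-chain.

\begin{lemma}\label{lemma basic}
A $\frac18$-chain of duration at most $\frac18$ satisfies, for $h\le i$,
\[
x_h\le2x_i,\qquad\sum_{j<i}t_j\ell_j\le2x_i,\qquad x_i\le2\exp\Big(2\sum_{j<i}t_j\Big)x_0.
\]
For a given field and a given $x_0$, all such chains stay in one compact subset of $X_+$, and their balances are bounded above.
\end{lemma}

\begin{proof}
Regard vectors as functions on $D$. The definitions give
\[
\Big|x_i-x_h-\sum_{h\le j<i}t_j\ell_j\Big|\le\tfrac38M_i,
\]
with $\frac14$ in place of $\frac38$ if $h=0$. Since $\ell_j\geq0$, maximizing over $h$ yields $x_i\geq\frac58M_i$. This proves the first inequality. The case $h=0$ now gives $|x_i-x_0-\sum_{j<i}t_j\ell_j|\le\frac12x_i$. This proves the second inequality. Since $\ell_j\le x_j$, it also gives $x_i\le2x_0+2\sum_{j<i}t_jx_j$, and the third inequality follows by induction. The last assertion holds because $\sum t_j\le1/(8\inf q)$.
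\end{proof}

The aim of this section is the following result.

\begin{prop}\label{prop chain}
For $0\le k\le n$, there is $\kappa_k\geq0$, depending only on $k$ and $n$, with the following property. Let $g$ be a majorant of a field on a $k$-dimensional $X$. Let $x_0\in X_+$, $0<\tau\le\frac1{16}$, and
\[
W>\tau^{-\kappa_k}\int_{X_+}g\,d\nu_X.
\]
Then there is a $\tau$-chain from $x_0$ whose duration lies in $[\tau,2\tau]$ and whose balances are all at least $-W$.
\end{prop}

The chain will be built in stages, each of which halves the norm on $Y$. Let $k\geq1$ and $a\in X_+$. Choose an Auerbach basis $f_1,\dots,f_k$ of $(Y,\|\cdot\|_a)$. Thus $\|f_i\|_a=1$, and the coordinates of any $w\in Y$ are at most $\|w\|_a$ in absolute value. Define
\begin{gather*}
Z_a=\Big\{z\in-C^\circ:\ip az=1,\ \max_i|\ip{f_i}z|\geq\tfrac1{4n}\Big\},\\
\rho_a(x)=\min_{z\in Z_a}\ip xz,\qquad U_a=\{x\in X_+:x\geq a/4,\ \rho_a(x)\le8\}.
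\end{gather*}
The set $Z_a$ is nonempty, and it is a union of at most $2n$ compact convex sets. Treating $z\in Z_a$ and $z\notin Z_a$ separately in the quotient $|\ip wz|/\ip xz$, we find that
\begin{equation}\label{eq halve}
x\geq a/2\ \text{ and }\ \rho_a(x)\geq4\quad\Longrightarrow\quad\|w\|_x\le\tfrac12\|w\|_a\ \text{ for all }w\in Y.
\end{equation}

\begin{lemma}\label{lemma stage}
Assume Proposition \ref{prop chain} in dimension $k-1$. There is $\kappa=\kappa(k,n)$ with the following property. Let $g$ be a majorant of a field on a $k$-dimensional $X$, bounded away from zero on compact subsets of $X_+$. Let $a\in X_+$, $\tau,T\in(0,\frac1{16}]$, and $W>\tau^{-\kappa}\int_{U_a}g\,d\nu_X$. Call a $\tau$-chain from $a$ \emph{legal} if its duration is at most $T+\tau$ and its balances exceed $-W$. Then some legal chain has duration at least $T$ or ends at a point where $\rho_a\geq4$.
\end{lemma}

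\begin{proof}
Suppose, to the contrary, that
\begin{equation}\label{eq stuck}
\text{every legal chain has duration less than $T$ and ends where $\rho_a<4$.}
\end{equation}
For a legal chain $\gamma$ with points $x_0,\dots,x_m$, put
\[
W_\gamma=W+b_m>0,\qquad U_\gamma=\{x\in U_a:x\geq x_i/4\text{ for all }i\},\qquad G_\gamma=\int_{U_\gamma}g\,d\nu_X.
\]
By Lemma \ref{lemma basic} and \eqref{eq stuck}, $U_\gamma$ contains $\{x\in X:\|x-x_m\|_{x_m}\le\frac12\}$. This set has $\nu_X$-measure at least $3^{-k}$, and it lies in a compact subset of $X_+$ that does not depend on $\gamma$. Also $W_\gamma$ is bounded above. Hence
\begin{equation}\label{eq inf}
\inf\{G_\gamma/W_\gamma:\gamma\text{ legal}\}>0.
\end{equation}
Let $\chi=1/(8n^2)$.

\medskip\noindent
\textbf{Claim.} \emph{There is $\kappa'=\kappa'(k,n)\geq1$ with the following property. Let $\gamma$ be legal, put $\varepsilon=(G_\gamma/W_\gamma)^{1/\kappa'}$, and assume that $5\varepsilon\le\tau$ and that $\gamma$ is a $(\tau-5\varepsilon)$-chain. Then $\gamma$ can be followed by a $5\varepsilon$-chain so that the resulting chain $\gamma'$ is legal and $G_{\gamma'}/W_{\gamma'}\le(1-2\chi)G_\gamma/W_\gamma$.}

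\medskip
Grant the Claim. Choose $\kappa$ so large that
\[
5\tau^{\kappa/\kappa'}\sum_{j\geq0}(1-2\chi)^{j/\kappa'}\le\tau\qquad\text{for all }\tau\le\tfrac1{16}.
\]
Starting from the one-point chain $a$, we can then apply the Claim indefinitely. This contradicts \eqref{eq inf} and proves the lemma.

It remains to prove the Claim. Suppose that its conclusion fails for $\gamma$. Let $a'$ be the endpoint of $\gamma$, and put $W'=W_\gamma$. A \emph{continuation} is a $5\varepsilon$-chain from $a'$ whose balances are at least $-2\chi W'$ and whose duration, added to that of $\gamma$, is at most $T+\tau$. A continuation is \emph{modest} if it is a $4\varepsilon$-chain with balances at least $-\chi W'$.

Following $\gamma$ by a continuation gives a legal chain $\gamma'$ with $U_{\gamma'}\subset U_\gamma$ and $W_{\gamma'}\geq(1-2\chi)W'$. In particular, the endpoint lies in $U_\gamma$. Since $W_{\gamma'}\geq2W'$ would halve the ratio $G/W$, we see that
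\begin{equation}\label{eq nogain}
\text{the final balance of every continuation is less than }W'.
\end{equation}

\emph{Step 1. There is $z\in Z_a$ such that $\ip xz\le32$ at the endpoint $x$ of every continuation.}

Suppose not. Apply Helly's theorem, in the hyperplane $\ip az=1$, to each convex piece of $Z_a$. We obtain $N\le2n^2$ continuations whose endpoints $x^1,\dots,x^N$ satisfy $\max_i\ip{x^i}z>32$ for all $z\in Z_a$. Let $\gamma^1,\dots,\gamma^N$ be the corresponding legal chains. A point with $\rho_a(x)\le8$ cannot satisfy $x\geq x^i/4$ for all $i$. So the sets $U_{\gamma^i}\subset U_\gamma$ have no common point, and $\sum_iG_{\gamma^i}\le(N-1)G_\gamma$. For some $i$ we then have
\[
G_{\gamma^i}\le(1-4\chi)G_\gamma\le(1-2\chi)^2G_\gamma.
\]
Thus $\gamma^i$ satisfies the conclusion of the Claim, a contradiction.

Fix this $z$, and let $\zeta$ be a multiple of some $f_i$ with $\ip\zeta z=1$ and $\|\zeta\|_a\le4n$. Then $\|\zeta\|_x\le16n$ for $x\in U_a$. Put $s_x=\ip{\ell_x}z+q_x$.

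\smallskip
\emph{Step 2. The endpoint $x$ of a modest continuation satisfies}
\begin{equation}\label{eq good}
x\in U_\gamma,\qquad|\ip{y_x}\zeta|\le\frac{32nW'}\varepsilon,\qquad p_x\geq\frac{\chi W'}{130}\,s_x.
\end{equation}

Append the point $x\pm\varepsilon\zeta/(16n)$ with time $0$. By \eqref{eq subgrad}, for one choice of sign the balance increases by at least $\varepsilon|\ip{y_x}\zeta|/(16n)$. The result is a continuation, so \eqref{eq nogain} gives the bound on $|\ip{y_x}\zeta|$.

Alternatively, append the point $x+tw_x$ with time $t$. Let $t^*>0$ be the time for which the total duration, including that of $\gamma$, becomes $T$. For $t\le t^*$, we have $tq_x\le\frac1{16}$ and $x+tw_x\geq(1-tq_x)x$, so the new point is in $X_+$. The error does not change, and by \eqref{eq subgrad} the balance decreases by at most $2tp_x$. So we obtain a continuation whenever $t\le t^*$ and $2tp_x\le\chi W'$. By \eqref{eq stuck}, this cannot happen for $t=t^*$. Hence $p_x>0$, and $t=\chi W'/(2p_x)$ is less than $t^*$. For this $t$, Lemma \ref{lemma basic} and Step 1 give $t\ip{\ell_x}z\le64$. Thus $ts_x\le65$, which is the last inequality in \eqref{eq good}.

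\smallskip
\emph{Step 3. Choice of a slice.}

Let $J$ be an interval of length $\varepsilon/(16n)$, with $0$ as an endpoint, such that $u\ip{y_{a'}}\zeta\le0$ for $u\in J$. Then $H(a'+u\zeta)\geq H(a')$ for $u\in J$. Put $Y'=Y\cap z^\perp$ and $X^u=a'+u\zeta+Y'$. For $u\in J$ and $x\in X^u_+$, we have $\ip xz\le33$. So the symmetric convex body $I_x\cap Y$ lies in the slab $|\ip\cdot z|\le33$. By Brunn's theorem, its central section $I_x\cap Y'$ is the largest section parallel to $Y'$. Fubini's theorem now gives
\[
\int_J\int_{X^u\cap U_\gamma}g\,d\nu_{X^u}\,du\le66\,G_\gamma.
\]
Fix $u\in J$ with
\begin{equation}\label{eq slice}
\int_{X^u\cap U_\gamma}g\,d\nu_{X^u}\le1056\,n\,G_\gamma/\varepsilon=1056\,n\,\varepsilon^{\kappa'-1}W'.
\end{equation}

\emph{Step 4. A field on the slice.}

Call $x\in X^u_+$ \emph{good} if it satisfies \eqref{eq good}. Let $\Lambda=c_1/\varepsilon$, where $c_1=c_1(n)$ is large. At good points, set
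\[
w'_x=w_x-\ip{w_x}z\zeta\in Y',\qquad q'_x=529\,n\,s_x,\qquad p'_x=\Lambda p_x,
\]
and use the trivial values elsewhere. At a good point, $|\ip{w_x}z|\le\ip{\ell_x}z+q_x\ip xz\le33s_x$. Hence $\|w'_x-w_x\|_x\le528ns_x$ and $\|w'_x-\ell_x\|_x\le q'_x$. By \eqref{eq good},
\[
\ip{y_x}{w'_x}\le p_x+33s_x|\ip{y_x}\zeta|\le p_x+\frac{33\cdot130\cdot32\,n}{\chi\varepsilon}\,p_x\le p'_x
\]
if $c_1$ is large. So this is a field on $X^u$. By \eqref{eq majorant}, it has the majorant $\Lambda^{2n}g\,1_{U_\gamma}$.

We apply Proposition \ref{prop chain} on $X^u$, with $\varepsilon$ in place of $\tau$ and $\chi W'$ in place of $W$. By \eqref{eq slice}, this is allowed if
\[
1056\,n\,c_1^{2n}\,\varepsilon^{\kappa'-1-2n-\kappa_{k-1}}<\chi.
\]
Since $\varepsilon\le\frac1{80}$, this holds for a sufficiently large $\kappa'=\kappa'(k,n)$. We obtain an $\varepsilon$-chain $x_0=a'+u\zeta,x_1,\dots,x_m$ for the new field, with times $t_j$, errors $\eta'_i$ and balances $b'_i\geq-\chi W'$, such that $\varepsilon\le\sum t_jq'_j\le2\varepsilon$.

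\smallskip
\emph{Step 5. Return to the original field.}

Let $\gamma_i$ be the chain $a',x_0,\dots,x_i$, with times $0,t_0,\dots,t_{i-1}$, for the original field. We show by induction on $i\geq0$ that $\gamma_i$ is a modest continuation. By Step 2 and the inductive hypothesis, the points $x_j$ with $j<i$ are good. So the duration of $\gamma_i$ is at most $2\varepsilon\le\tau$, while that of $\gamma$ is less than $T$. The final error of $\gamma_i$ is
\[
u\zeta+\eta'_i+\sum_{j<i}t_j(w'_j-w_j).
\]
As functions on $D$, these three terms are bounded by $\varepsilon$, $\varepsilon$ and $2\varepsilon$ times the maximum of the points of $\gamma_i$. The final balance of $\gamma_i$ is
\[
H(x_0)-H(a')+b'_i+(\Lambda-1)\sum_{j<i}t_jp_j\geq-\chi W'+(\Lambda-1)\sum_{j<i}t_jp_j.
\]
This completes the induction. Now take $i=m$. By \eqref{eq good},
\[
(\Lambda-1)\sum_{j<m}t_jp_j\geq(\Lambda-1)\,\frac{\chi W'}{130}\cdot\frac{\varepsilon}{529\,n}\geq2W'
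\]
if $c_1(n)$ is large. This contradicts \eqref{eq nogain}, and the Claim is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop chain}]
Let $k=0$. Then $\nu_X$ is a unit mass and $w_{x_0}=o$, so $q_{x_0}\geq1$. The chain $x_0,x_0$ with time $t=\tau/q_{x_0}\le1$ has no error. Its final balance is $t(\beta_{x_0}-p_{x_0})\geq-g(x_0)$. So $\kappa_0=0$ works.

Let $k\geq1$, and assume the result in dimension $k-1$. After adding to $g$ a positive continuous function with small integral, we may use Lemma \ref{lemma stage}. Put $\tau'=\tau/5$ and $a_0=x_0$. Suppose that we have reached $a_i$ and that the duration so far is $\tau-T_i<\tau$. Apply Lemma \ref{lemma stage} with $a_i$, $\tau'$, $T_i$ and
\[
W_i=2(\tau')^{-\kappa}\int_{U_{a_i}}g\,d\nu_X,
\]
and call the new endpoint $a_{i+1}$. Stop as soon as the total duration is at least $\tau$. It is then at most $\tau+\tau'$.

Each stage other than the last has $\rho_{a_i}(a_{i+1})\geq4$. By Lemma \ref{lemma basic}, its times add up to at least $\frac12\log2$. Since $\inf q>0$, the process stops. By \eqref{eq halve}, each such stage also has $\|\cdot\|_{a_{i+1}}\le\frac12\|\cdot\|_{a_i}$ on $Y$.

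The final error of stage $i$ lies in $Y$ and has $\|\cdot\|_{a_{i+1}}$-norm at most $2\tau'$. Summing a geometric series, we see that the final errors of all stages before stage $j$ have total $\|\cdot\|_{a_j}$-norm at most $4\tau'$. So the whole chain is a $5\tau'$-chain.

Finally, let $i<j$ be stages and let $x\in U_{a_i}\cap U_{a_j}$. Since $\rho_{a_i}(x)\le8$, some $f\in Y$ with $\|f\|_{a_i}=1$ has $\|f\|_x\geq1/(32n)$. On the other hand, $\|f\|_x\le4\|f\|_{a_j}\le4\cdot2^{i-j}$. Hence $2^{j-i}\le128n$, and the sets $U_{a_i}$ have overlap bounded in terms of $n$. It follows that $\sum_iW_i\le\tau^{-\kappa_k}\int g\,d\nu_X<W$ for a suitable $\kappa_k$. All balances are at least $-\sum_iW_i$.
\end{proof}

\section{The Minkowski problem for $C$-asymptotic sets in dimension $n$}\label{sec exist}

In this section we prove Theorems \ref{thm main} and \ref{thm sharp}. Denote the integral in \eqref{eq main} by $\mathcal I(\mu)$.

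\subsection{Sufficiency of the condition}
The key step is an a priori estimate.

\begin{lemma}\label{lemma apriori}
There is $c_*>0$, depending only on $C$ and $e$, such that every $C$-full set $K$ with $\mathcal I(S_K)<c_*$ has $\hgt K<1$.
\end{lemma}

\begin{proof}
Suppose that $\hgt K\geq1$. Shrinking $K$ decreases $\mathcal I(S_K)$, so we may assume that $\hgt K=1$. For $k\geq1$, put $N_k=N_K(2^{-k})$ and $r_k=R_C(N_k)$. By \eqref{eq NS},
\[
\Sigma:=\sum_{k\geq1}2^{-k}r_k\lesssim\mathcal I(S_K).
\]
We derive a contradiction if $\Sigma$ is small.

For $x\in\Int C$, write $r(x)=\ip xe$. Choose $\theta_x\in Q$ with $\ip{\theta_x}{y_x}=\Delta(y_x)$, and put $h_x=1/\|\theta_x\|_x$. Since $e\in D$, we have $h_x\le r(x)$. Define
\[
\ell_x=h_x\theta_x,\qquad\beta_x=h_x\sum_{k:\,r_k\geq r(x)}2^{1-k}\sqrt{r_k/r(x)}\le2\Sigma.
\]
Let $E=\{x:\frac18\le\min_{y\in D}\ip xy\le1\}$, and let $q>0$ be arbitrary. Define a field on $X=\rn$ by
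\[
(w_x,q_x,p_x)=\big(\ell_x,\ q,\ h_x\Delta(y_x)\big)\qquad\text{for }x\in E,
\]
with the trivial values elsewhere. On $E_k=\{x\in E:2^{-k}<\Delta(y_x)\le2^{1-k}\}$, put
\[
g(x)=2^{1-k}r_k\,V_C(r(x))/N_k,
\]
and put $g=0$ outside $\bigcup_kE_k$. Every line parallel to $e$ meets $E$ in a segment of length less than $1$, so $\hm^n(E_k)\le N_k$. If $N_k=0$, we let $g=\infty$ on the null set $E_k$. Lemma \ref{lemma Macbeath} gives $\int g\,d\nu_X\lesssim\Sigma$.

We check that $g$ is a majorant. Let $x\in E_k$ with $N_k>0$, and put $u=r(x)/r_k$. By Lemma \ref{lemma R}, $V_C(r(x))/N_k\geq\min\{u,u^n\}$. After division by $2^{1-k}r_kh_x/r(x)$, inequality \eqref{eq majorant} therefore follows from
\[
\lambda u\le\sqrt u\;1_{\{u\le1\}}+\lambda^{2n}\min\{u,u^n\}.
\]
This is clear if $u\geq1$ or $\lambda^2u\le1$. In the remaining case, $\lambda^{2n}u^n\geq\lambda^2u\geq\lambda u$.

If $\Sigma$ is small, Proposition \ref{prop chain} applies with $x_0=e/4$, $\tau=\frac1{16}$ and $W=\frac14$. The smallness required does not depend on $q$. We estimate the total allowance of the resulting chain. Put $d_j=\min\{t_j,1\}h_j$. By Lemma \ref{lemma basic}, $d_0+\dots+d_j\le3r(x_j)$. So, for every $r>0$,
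\[
\sum_{j:\,r(x_j)\le r}\frac{d_j}{\sqrt{r(x_j)}}\le\sqrt3\int_0^{3r}\frac{dt}{\sqrt t}=6\sqrt r.
\]
Hence $\sum_j\min\{t_j,1\}\beta_j\le12\Sigma$, and we may assume that this is at most $\frac14$. Since $H(x_0)=\frac34$ and $b_i\geq-\frac14$, we get $H(x_i)\geq\frac14$. Thus every $x_i$ lies in $C\setminus K$.

Because $e+C\subset K$ and $x_i\geq x_0/2$, every $x_i$ lies in $E$. The duration is therefore $q\sum t_j\geq\frac1{16}$. Moreover, $h_j\gtrsim1$ because $x_j\geq e/8$. Lemma \ref{lemma basic} gives
\[
2r(x_m)\geq\sum_jt_jh_j\gtrsim1/q.
\]
As $q\to0$, this contradicts the boundedness of $C\setminus K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By \eqref{eq main}, $\mu(\omega_\alpha)<\infty$ for all $\alpha>0$. Choose $\alpha_1>\alpha_2>\cdots$, tending to $0$, with
\[
2^{j(n-1)}\int_0^{\alpha_j}R_C(\mu(\omega_\alpha))\,d\alpha<c_*.
\]
Let $\mu_0$ be the restriction of $\mu$ to $\omega_{\alpha_1}$, and for $j\geq1$ let $\mu_j$ be its restriction to $\omega_{\alpha_{j+1}}\setminus\omega_{\alpha_j}$. By Theorem \ref{thm known}(4), $\mu_j=S_{K_j}$ for a $C$-full set $K_j$. For $j\geq1$, Lemma \ref{lemma R} gives $\mathcal I(S_{2^jK_j})<c_*$, so $\hgt K_j<2^{-j}$ by Lemma \ref{lemma apriori}. Lemma \ref{lemma sum} shows that $\mu=\sum\mu_j$ is solvable. Uniqueness is Theorem \ref{thm known}(1).
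\end{proof}

\subsection{Optimality of the condition}
Our examples are sums of atoms. Single atoms near $\partial\Omega$ were used for a circular cone in \cite[Section 5]{SZ}. The next lemma also treats many atoms on one arc.

\begin{lemma}\label{lemma arc}
Let $K$ be $C$-asymptotic and $\xi\in\partial D$. Let $t_1,\dots,t_N\in(0,1]$ satisfy $t_{k+1}\le t_k/2$, and put $v_k=v(\xi+t_ke)$. Then
\[
\sum_{k=1}^Nt_k\,R\big(v(\xi),S_K(\{v_k\})\big)\lesssim1+(\hgt K)^{n-1}.
\]
\end{lemma}

\begin{proof}
Put $r_0=0$ and $r_k=R(v(\xi),S_K(\{v_k\}))$. Discarding the indices with $r_k\le\max_{j<k}r_j$ loses at most half of the sum. So we may assume that $r_0<r_1<\dots<r_N$. Define $\lambda$ by
\[
1/\lambda=\sum_kt_k(r_k-r_{k-1})\geq\tfrac12\sum_kt_kr_k.
\]
We may assume that $\lambda\le1$. Let $f$ be the convex function with $f(0)=1$ that has slope $-t_k$ on $[\lambda r_{k-1},\lambda r_k]$ and vanishes on $[\lambda r_N,\infty)$. The set
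\[
L=\{x\in C:\ip x\xi\geq f(\ip xe)\}
\]
is $C$-full. Since $f(r)\geq1-r$, we have $\hgt L\geq\frac12$, and $\ip xe\gtrsim1$ on $L$.

The measure $S_L$ is concentrated on the $v_k$, and $S_L(\{v_k\})$ is the area of
\[
P_k=\{x\in C:\ip x\xi=f(\ip xe),\ \lambda r_{k-1}\le\ip xe\le\lambda r_k\}.
\]
If $P_k\neq\emptyset$, then $\lambda r_k\gtrsim1$. So the prism $P_k+\{te:0\le t\le1\}$ lies in a bounded multiple of $T(\xi,\lambda r_k)$. Comparing volumes gives
\[
S_L(\{v_k\})\lesssim V(v(\xi),\lambda r_k)\le\lambda S_K(\{v_k\}).
\]
Thus $S_L\lesssim\lambda S_K$. Theorem \ref{thm known}(1) now yields $\frac12\le\hgt L\lesssim\lambda^{1/(n-1)}\hgt K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
By \eqref{eq depth}, there is $c\geq1$ with $\delta_{\partial\Omega}(v(\xi+te))\le ct$ for all $\xi\in\partial D$ and $t>0$.

(1) If the lower limit is positive, then $R_C$ is at most a multiple of $1+\Psi$, and Theorem \ref{thm main} applies. Suppose that it is zero. Choose $m_j$ with
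\[
m_{j+1}\geq2m_j,\qquad\Psi(m_j)\le4^{-j}R_C(m_j),\qquad t_j:=2^j/R_C(m_j)\le2^{-j}.
\]
Choose $\xi_j\in\partial D$ with $R(v(\xi_j),m_j)\geq\frac12R_C(m_j)$. Let $\mu$ be the sum of the masses $m_j/2$ placed at $v(\xi_j+t_je)$. Then $\mu(\omega_\alpha)\le m_j$, where $j$ is the largest index with $ct_j>\alpha$, and $\mu(\omega_\alpha)=0$ if there is no such index. Hence
\[
\int_0^{\pi/2}\Psi(\mu(\omega_\alpha))\,d\alpha\le\tfrac\pi2\Psi(0)+\sum_jct_j\Psi(m_j)<\infty.
\]
But $t_jR(v(\xi_j),m_j/2)\geq2^{j-2}$. By Lemma \ref{lemma arc} with $N=1$, $\mu$ is not solvable.

(2) Write $v=v(\xi)$ and $t_k=2^{-k}/c$. Define $m_k\geq0$ by $m_1+\dots+m_k=F(2^{-k})$, and let $\mu$ have mass $m_k$ at $v(\xi+t_ke)$. Only indices with $2^{-k}>\alpha$ contribute to $\mu(\omega_\alpha)$, so $\mu(\omega_\alpha)\le F(\alpha)$. By the hypothesis and the subadditivity of $R(v,\cdot)$,
\[
\infty=\sum_kt_kR(v,F(2^{-k}))\le2\sum_kt_kR(v,m_k).
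\]
By Lemma \ref{lemma arc}, $\mu$ is not solvable.
\end{proof}

\section{The fastest possible growth}\label{sec growth}

In this section, $d=n-1$. The orthogonal projection onto $e^\perp$ maps $\partial C$ bijectively onto $e^\perp$. In the coordinates $r\theta\in\partial C$, with $r>0$ and $\theta\in\partial Q$, Lebesgue measure on $e^\perp$ is the product of the measure with distribution function $r^d$ and a finite measure $\sigma$ on $\partial Q$. The measure $\sigma$ is comparable to $\hm^{n-2}$, and it is proportional to $\hm^{n-2}$ on each facet of $Q$. In particular, the $j$-th facet of $Q$ has $\sigma$-measure comparable to $a_j$, and the rest of $\partial Q$ has $\sigma$-measure comparable to $a_0$.

For a Borel set $E\subset\partial Q$, let $N_K(t,E)$ be the measure of the projection of
\[
\{r\theta:r>0,\ \theta\in E,\ \Delta(y_{r\theta})>t\}.
\]
Then $N_K(t,\partial Q)=N_K(t)$. By \eqref{eq NS}, the integral \eqref{eq moment} is comparable to
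\[
\mathcal J_s(K)=\int_0^\infty\big(t^dN_K(t)\big)^s\,\frac{dt}t.
\]

\subsection{Upper bounds}

\begin{lemma}\label{lemma upper}
Let $K$ be $C$-asymptotic. Then $\mathcal J_1(K)\lesssim(\hgt K)^d$, and every facet $G$ of $Q$ satisfies
\[
\int_0^\infty N_K(t,G)^{1/d}\,dt\lesssim\sigma(G)^{1/d}\hgt K.
\]
\end{lemma}

\begin{proof}
Write $H=H_K$ and $h=\hgt K$. For $\theta\in\partial Q$, the function $r\mapsto H(r\theta)$ is convex and nonincreasing, with values in $[0,h]$. So, for $0<a<b$, the function
\[
\psi(r;\theta,a,b)=\frac2r\big(H(ar\theta)-H(br\theta)\big)
\]
is nonincreasing in $r$, and its integral over $(0,\infty)$ is at most $2h\log(b/a)$. The set $\{r>0:\psi>t\}$ is an interval starting at $0$. Its length $\rho(t;\theta,a,b)$ is nonincreasing in $t$ and has the same integral as $\psi$. By \eqref{eq subgrad},
\[
\Delta(y_{r\theta})\le\ip{y_{r\theta}}\theta\le\psi(r;\theta,\tfrac12,1).
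\]
Hence $N_K(t)\le\int\rho(t;\theta,\frac12,1)^d\,d\sigma(\theta)$. For this $\rho$ we have $t\rho(t)\le\int_0^\infty\rho\le2h$. Therefore $\mathcal J_1(K)\le(2h)^d\sigma(\partial Q)$.

Let $\theta_0$ be the centroid of $G$. Put $G_0=\emptyset$ and $G_i=2^{-i}\theta_0+(1-2^{-i})G$ for $i\geq1$. Then $\sigma(G\setminus G_{i-1})\le n2^{1-i}\sigma(G)$. Every $\theta\in G_i$ satisfies $2^{-i}\theta_0\le\theta\le n\theta_0$, where the second inequality is the centroid property used in Lemma \ref{lemma Macbeath}. Since $H$ is nonincreasing,
\[
\psi(r;\theta,\tfrac12,1)\le\psi(r;\theta_0,2^{-i-1},n)\qquad(\theta\in G_i).
\]
It follows that
\[
\int_0^\infty N_K(t,G_i\setminus G_{i-1})^{1/d}\,dt\le\big(n2^{1-i}\sigma(G)\big)^{1/d}\cdot2h\log(2^{i+1}n).
\]
Now sum over $i$.
\end{proof}

\subsection{Sets with fast growth}
Separated parts of $\partial C$ can carry area at different scales without any increase in height.

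\begin{lemma}\label{lemma construct}
Let $E_1,\dots,E_m\subset\partial Q$ be nonempty and compact, and let
\[
\Xi_i=\{\xi\in\partial D:\ip\theta\xi=0\text{ for some }\theta\in E_i\}.
\]
Let $t_1,\dots,t_m\in(0,\frac12]$, and assume that $\ip\theta\xi\geq4t_i$ whenever $\theta\in E_i$, $\xi\in\Xi_j$ and $j\neq i$. Then there is a $C$-full set $K$ with $\hgt K=1$ and
\[
N_K(t)\geq\tfrac12\,\sigma(E_i)\,t_i^{-d}\qquad\text{for all $i$ and all }t<t_i.
\]
\end{lemma}

\begin{proof}
Put $y_{i,\xi}=t_ie+(1-t_i)\xi\in D$, so that $\Delta(y_{i,\xi})=t_i$. Let
\[
K=\{x\in C:\ip x{y_{i,\xi}}\geq1\text{ for all $i$ and all }\xi\in\Xi_i\}.
\]
This set is $C$-full and has height $1$. Its height function is the maximum of the functions $1-\ip x{y_{i,\xi}}$ and the functions $-\ip xy$ with $y\in D$.

Let $x=r\theta$, where $\theta\in E_i$ and $1/(2t_i)<r<1/t_i$. The functions with index $i$ reach the value $1-rt_i>0$ at $x$, and all the others are nonpositive there. Hence $\Delta(y_x)=t_i$ if $H_K$ is differentiable at $x$. The points of non-differentiability project to a null set in $e^\perp$. So $N_K(t)\geq(1-2^{-d})\sigma(E_i)t_i^{-d}$ for $t<t_i$.
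\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conj}]
By Lemma \ref{lemma upper}, $\mathcal J_1(K)<\infty$. As $N_K$ is monotone, $t^dN_K(t)$ is then bounded, and $\mathcal J_s(K)<\infty$ for all $s\geq1$. When $n=2$, this covers every $s$, and the condition on the facets holds trivially. From now on, let $1/d\le s<1$.

Let $G$ be a facet of $Q$. By monotonicity, $tN_K(t,G)^{1/d}\le\int_0^\infty N_K(\cdot,G)^{1/d}$. Since $sd\geq1$, Lemma \ref{lemma upper} gives
\[
\int_0^\infty\big(t^dN_K(t,G)\big)^s\,\frac{dt}t\le\Big(\int_0^\infty N_K(t,G)^{1/d}\,dt\Big)^{sd}\lesssim\sigma(G)^s(\hgt K)^{sd}.
\]
If $a_0=0$, the subadditivity of $u\mapsto u^s$ yields $\mathcal J_s(K)\lesssim(\hgt K)^{sd}\sum_ja_j^s$. This proves the ``if'' part.

Now suppose that $a_0>0$ or $\sum a_j^s=\infty$. We claim that there are finite families of compact sets $E_i\subset\partial Q$, no two of which meet the same supporting hyperplane of $C$, with $\sum_i\sigma(E_i)^s$ arbitrarily large.

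If $\sum a_j^s=\infty$, take large compact subsets of the relative interiors of finitely many facets. If $a_0>0$, let $E$ be the set of points $\theta\in\partial Q$ that lie in no facet and are orthogonal to exactly one $\xi_\theta\in\partial D$. Then $\sigma(E)>0$. Each fiber of the map $\theta\mapsto\xi_\theta$ on $E$ lies in a face of $Q$ of dimension less than $n-2$. So the image of $\sigma|_E$ under this map has no atoms. Divide $\partial D$ into $m$ Borel sets of equal image measure, and take compact subsets $E_i$ of their preimages with $\sigma(E_i)\geq\sigma(E)/(2m)$. Then $\sum\sigma(E_i)^s\geq m^{1-s}(\sigma(E)/2)^s$. This proves the claim.

By compactness, Lemma \ref{lemma construct} applies to such a family with $t_i=2^{-i}t_0$, once $t_0$ is small. Integrating over the disjoint intervals $(t_i/2,t_i)$ gives $\mathcal J_s(K)\gtrsim\sum\sigma(E_i)^s$. We thus find sets $K_j$ of height $1$ with $\mathcal J_s(2^{-j}K_j)\geq j$. By Lemma \ref{lemma sum}, $\sum_jS_{2^{-j}K_j}$ is the surface area measure of a $C$-asymptotic set. For that set, \eqref{eq moment} is infinite.
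\end{proof}

\begin{prop}\label{prop attain}
A profile $F$ is attainable in each of the following cases:
\begin{enumerate}[(1)]
\item $C$ is arbitrary and $\int_0^{\pi/2}F^{1/d}\,d\alpha<\infty$;
\item $C$ is smooth and $\int_0^{\pi/2}\alpha^{n-2}F\,d\alpha<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\alpha_k=c_02^{-k-1}$ and $\varphi_k=2^{-kd}F(\alpha_{k+1})$. Multiples of solvable measures are solvable. So it suffices to find a solvable $\mu$ with $\mu(\omega_{\alpha_k})\gtrsim2^{kd}\varphi_k$ for all large $k$. Recall from \eqref{eq NS} that $S_K(\omega_{\alpha_k})\geq N_K(2^{-k-1})$.

(1) Here $\sum\varphi_k^{1/d}<\infty$. Apply Lemma \ref{lemma construct} with the single set $\partial Q$ and $t_1=2^{-k}$. We get $K_k$ of height $1$ with $S_{K_k}(\omega_{\alpha_k})\gtrsim2^{kd}$. The measure $\mu=\sum\varphi_kS_{K_k}$ is solvable by Lemma \ref{lemma sum}.

(2) Here $\sum\varphi_k<\infty$, and by (1) we may assume that $n\geq3$. The principal curvatures of $\partial Q$ are positive near a point farthest from $e$. So $\partial Q$ contains a graph over a cube $[0,a]^{n-2}$ on which
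\[
\ip\theta{\xi_{\theta'}}\geq b^2|\theta-\theta'|^2
\]
for some $b>0$. Here $\xi_{\theta'}$ is the point of $\partial D$ orthogonal to $\theta'$. Choose $1\le k_1<k_2<\cdots$ with
\[
\sum_{k\geq k_j}\big(2^{jd}\varphi_k+4b^{-1}2^{-k/2}\big)\le a.
\]
Fix $j$. For $k_j\le k<k_{j+1}$, place in $[0,a]$ nonoverlapping intervals whose lengths are the terms of this sum. Let $E_k$ be the part of the graph where the first coordinate lies in the concentric closed subinterval of length $2^{jd}\varphi_k$. Then $\sigma(E_k)\gtrsim2^{jd}\varphi_k$, and $E_k$ has distance at least $2b^{-1}2^{-k/2}$ from the other sets.

So Lemma \ref{lemma construct} applies with $t_k=2^{-k}$. It gives $K_j$ of height $1$ with $S_{K_j}(\omega_{\alpha_k})\gtrsim2^{jd}2^{kd}\varphi_k$ for $k_j\le k<k_{j+1}$. The measure $\mu=\sum_j2^{-jd}S_{K_j}$ is solvable by Lemma \ref{lemma sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm table}]
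The first column follows from Theorem \ref{thm main}, Theorem \ref{thm sharp}(2) and Lemma \ref{lemma R}(2). In the second column, necessity is Theorem \ref{thm conj} with $s=1/d$ and $s=1$, respectively. Sufficiency is Proposition \ref{prop attain}.
\end{proof}

For example, if $C$ is smooth and $n\geq3$, some $C$-asymptotic set satisfies
\[
S_K(\omega_\alpha)\geq\big(\alpha\log(1/\alpha)\big)^{-(n-1)}
\]
for all small $\alpha$. This set violates \eqref{eq conj}.

\begin{coro}\label{coro gap}
Let $n\geq3$ and let $C$ be arbitrary. There is no nondecreasing $\Psi:[0,\infty)\to[0,\infty)$ such that the solvable measures are exactly the locally finite measures with $\int_0^{\pi/2}\Psi(\mu(\omega_\alpha))\,d\alpha<\infty$.
\end{coro}

\begin{proof}
If the condition is sufficient, Theorem \ref{thm sharp}(1) and Lemma \ref{lemma R}(2) give $\Psi(m)\geq cm^{2/n}$ for some $c>0$ and all large $m$. Since $n/2<n-1$, the profile $\alpha^{-n/2}$ is attainable by Proposition \ref{prop attain}(1). The corresponding solvable measure makes the integral infinite.
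\end{proof}

\end{document}
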